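\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the symmetry principle for Ricci solitons]{A short proof of the symmetry principle for steady and expanding Ricci solitons}
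\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Law's symmetry principle says that an asymptotically cylindrical steady or asymptotically conical expanding gradient Ricci soliton inherits all but at most $d$ dimensions of the isometry group of its link, where $d$ is the dimension of the weighted $L^2$ kernel of the stability operator. We give a short, self-contained proof, valid for orbifolds of every dimension $n\geq3$.

An elementary iteration on the level sets of the potential shows that the Killing fields of the link are Killing fields of the soliton to infinite order. Two barrier arguments then finish the proof. No blow-down analysis of linear equations, spectral computation, or sharp decay rate is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{gradient Ricci soliton} (GRS) consists of a complete connected Riemannian orbifold $(M^n,g)$ and a smooth potential $f$ with
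\begin{equation}\label{eq:soliton}
\Ric=\nabla^2f+\lambda g
\end{equation}
for a constant $\lambda$. \emph{Steady} solitons ($\lambda=0$) model certain singularities of Ricci flow, and \emph{expanding} solitons ($\lambda<0$) model flows coming out of cones. A basic step towards classifying them is to decide how much of the symmetry seen at infinity persists in the interior. Law \cite{Law} answered this, without assumptions on the sign of the curvature, for the following two classes. Throughout, $M$ is noncompact, $n\geq3$, and $R$ is the scalar curvature.

\begin{definition}\label{def:cyl}
Let $(\cS,\bar g)$ be a closed connected $(n-1)$-manifold of constant curvature $1$. A steady GRS is \emph{asymptotically cylindrical with link $(\cS,\bar g)$} if $R>0$ near infinity and
\[
(M,r_i^{-1}g,p_i)\longrightarrow\big(\cS\times\R,\ 2(n-2)\bar g+dz^2\big)
\]
in the smooth pointed Cheeger--Gromov sense whenever $p_i\to\infty$ and $r_iR(p_i)\to\frac{n-1}2$.
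\end{definition}

\begin{definition}\label{def:cone}
Let $(\cS,\bar g)$ be any closed connected Riemannian $(n-1)$-manifold. An expanding GRS is \emph{asymptotically conical with link $(\cS,\bar g)$} if the complement of a compact set can be identified with $(r_0,\infty)\times\cS$, with $r\to\infty$ at the infinity of $M$, so that for $g_c=dr^2+r^2\bar g$ and some $\epsilon>0$,
\[
|\nabla_{g_c}^k(g-g_c)|_{g_c}=O(r^{-\epsilon-k})\qquad\text{for all }k\geq0.
\]
\end{definition}

\begin{remark}
In both cases $M$ is a manifold outside a compact set. In \cite{Law}, Definition \ref{def:cyl} also requires convergence of the associated Ricci flows for $t\in[0,1)$, and the singular set of $M$ is assumed to have codimension at least four. We need neither condition.
\end{remark}

Write $\Delta_f=\Delta+\nabla_{\nabla f}$. The \emph{stability operator} acts on symmetric $2$-tensors by
\[
Lh=\Delta_fh+2\Rm(h),\qquad \Rm(h)_{ik}=\Rm_{ijkl}h^{jl},
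\]
where the sign convention is $\Rm(g)=\Ric$. Let $\ker_{L^2(e^f)}(L)$ be the space of solutions of $Lh=0$ with $\int_M|h|^2e^f<\infty$.

\subsection{The symmetry principle}

We write $\I$ for an isometry group and $\I^0$ for its identity component. Our purpose is to give a simpler proof of the main theorem of \cite{Law}.

\begin{theorem}[Law {\cite[Theorem 1.4]{Law}}]\label{thm:main}
Let $(M^n,g,f)$ be a GRS with link $(\cS,\bar g)$ as in Definition \ref{def:cyl} or \ref{def:cone}. Put $\bar d=\dim\I(\cS,\bar g)$, and suppose that $d=\dim\ker_{L^2(e^f)}(L)$ is finite.
\begin{enumerate}[label=(\alph*)]
\item Some closed connected subgroup $G\subseteq\I^0(\cS,\bar g)$ with $\dim G\geq\bar d-d$ acts smoothly and effectively on $M$ by isometries preserving $f$. For all large $\rho$, the level set $\{f=\rho\}$ is $G$-equivariantly diffeomorphic to $\cS$.
\item Let $(\cS,\bar g)$ be homogeneous, and let $d_*$ be the largest integer $j\geq0$ for which all closed connected subgroups of $\I^0(\cS,\bar g)$ of dimension at least $\bar d-j$ are transitive on $\cS$. If $d\leq d_*$, then $\{f=\rho\}$ is a $G$-orbit for all large $\rho$, so the action has cohomogeneity one.
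\end{enumerate}
\end{theorem}

\subsection{Symmetry to infinite order}

We deduce Theorem \ref{thm:main} from a statement about the end of $M$ in which $L$ does not appear.

\begin{theorem}\label{thm:formal}
Let $(M,g,f)$ be as in Definition \ref{def:cyl} or \ref{def:cone}, normalized as in \S\ref{sec:geometry}. For large $\rho_0$, the set $\{f\geq\rho_0\}$ can be identified with $[\rho_0,\infty)\times\cS$ so that
\[
f=\rho,\qquad g=|\nabla f|^{-2}d\rho^2+\rho\,\gamma_\rho,
\]
and $\gamma_\rho$ converges smoothly to a positive multiple of $\bar g$. Every Killing field $U$ of $\bar g$, extended independently of $\rho$, satisfies $|\nabla^k\Lie_Ug|=O(f^{-a})$ for all $k$ and $a$.
\end{theorem}

In the steady case, the level sets evolve by Ricci flow as $\rho$ decreases, up to an error term. The key observation is that the error is rounder than the level sets themselves, by a factor of $\rho^{-1/2}$. A scale-invariant monotone functional ignores the round part of the error, so it transfers the gain back to the level sets. This step can be repeated indefinitely, and we may therefore waste part of the gain each time. The expanding case is an easier iteration of the same kind.

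\subsection{Relation to earlier work}

Like \cite{Law}, we use Brendle's method \cite{B13,B14}, adapted to expanders by Chodosh \cite{Chodosh}; see also \cite[Appendix D]{DOS}. One corrects an approximate Killing field to a solution of $(\Delta_f+\lambda)W=0$, and then $L(\Lie_Wg)=0$. The dimension count and the passage to a group in \S\ref{subsec:proof} follow Law.

The difference lies in the analysis. In the steady case, \cite{Law} starts from fields with $|\Lie_Ug|=O(f^{-1/2-\delta})$. It imports three results from Brendle \cite{B14} and Zhao--Zhu \cite{ZZ}: the curvature estimates giving this rate, the construction of $W$, and a blow-down theorem which shows that $\Lie_Wg$ decays rapidly modulo $\Ric$. The last rests on a spectral analysis of the Lichnerowicz equation on the cylinder. Theorem \ref{thm:formal} replaces the first result, reduces the second to a barrier argument, and removes the third.

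Asymptotic symmetry to all orders is not a new phenomenon. For expanders, see Deruelle \cite{Der} and Deruelle--Schulze \cite{DS}. Bamler--Lai \cite[Theorem 1.3]{BL} prove exponential Bryant asymptotics for a class of ancient flows, using a harmonic map heat flow gauge and their PDE--ODI principle. Chan--Lai \cite{CL} combine this with the positive mass theorem to show that, for $n\geq4$, a smooth steady GRS with link $\mathbb S^{n-1}$ is the Bryant soliton. Fang \cite{Fang} constructs approximate Killing fields with arbitrary polynomial decay on positively curved noncollapsed steady $4$-solitons by neck improvement, and corrects them by decaying solutions of the drift equation, as we do. Level sets are treated as an approximate Ricci flow in \cite{DZ,MMS}, and the monotonicity we need goes back to Hamilton \cite{H82,H88}, Huisken \cite{Huisken} and Chow \cite{Chow}. Our contribution is the short iteration proving Theorem \ref{thm:formal}, and the resulting proof of Theorem \ref{thm:main}.

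None of these results is assumed below. Besides standard curvature and soliton identities, interpolation inequalities and linear elliptic theory, we use two general facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $\gamma_\rho$ are metrics on a closed manifold and $\int^\infty\sup|\nabla_{\gamma_\rho}^k\del_\rho\gamma_\rho|_{\gamma_\rho}\,d\rho<\infty$ for all $k\geq0$, then $\gamma_\rho$ converges smoothly to a metric \cite[Appendix A]{Bbook}.
\item\label{F2} The isometry group of a connected Riemannian orbifold, with the compact-open topology, is a Lie group acting smoothly and properly \cite{BZ}.
\end{enumerate}

\subsection*{Structure of the paper}

In \S\ref{sec:geometry} we extract the rough geometry of the end from the definitions. Theorem \ref{thm:formal} is proved in \S\ref{sec:formal}, and Theorem \ref{thm:main} in \S\ref{sec:global}.

\section{Geometry of the end}\label{sec:geometry}

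Put $m=n-1$ and $w=|\nabla f|^2$. In the steady case the constant $R+w$ is positive, since $R>0$ somewhere. Scaling $g$ and adding a constant to $f$ affect neither the hypotheses nor the conclusions of Theorem \ref{thm:main}. So we may write the soliton identities as
\begin{align}
\lambda&=0, & R+w&=1, & \Delta_ff&=1 &&\text{(steady)},\label{eq:steady}\\
\lambda&=-\tfrac12, & R+w&=f, & \Delta_ff&=f+\tfrac n2 &&\text{(expanding)}.\label{eq:expanding}
\end{align}

\subsection{Level sets of the potential}

The first lemma is well known on manifolds; compare \cite[Proposition 2.1]{B14}, \cite[Lemma 2.2]{CL} and \cite{Der}.

\begin{lemma}\label{lem:rough}
The potential is proper and bounded below, $w>0$ near infinity, and $|\nabla^k\Rm|=O(f^{-1-k/2})$ for all $k\geq0$. As $\rho\to\infty$, the components of $\{f=\rho\}$, with the metric induced by $g/\rho$, converge in the smooth Cheeger--Gromov sense to $(\cS,c\bar g)$. Here $c=2(n-2)$ in the steady case. In the expanding case, $c=4$ and these level sets are connected.
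\end{lemma}

\begin{proof}
\emph{Steady case.} Convergence to the cylinder gives, at infinity,
\[
|\nabla^k\Rm|=O(R^{1+k/2}),\quad |\nabla R|=o(R^{3/2}),\quad \Delta R=o(R^2),\quad |{\Ric}|^2=\big(\tfrac1m+o(1)\big)R^2.
\]
The identity $\Delta_fR=-2|{\Ric}|^2$ thus reads $\langle\nabla f,\nabla R\rangle=-(\frac2m+o(1))R^2$. Since $w\leq1$ near infinity, we get $R^2=o(R^{3/2})$. So $R\to0$ and $w\to1$, and the field $X=\nabla f/w$ satisfies
\[
Xf=1,\qquad |X|\to1,\qquad X(1/R)\to2/m.
\]
Choose a compact set $\Omega$ such that $M$ is smooth, $R>0$, $|X|\leq2$ and $X(1/R)\geq1/m$ on the closure of $M\setminus\Omega$. As $1/R$ is positive there, the trajectory of $-X$ from any $x\notin\Omega$ reaches $\Omega$ in finite time. This time is at least $\frac12\dist(x,\Omega)$, so $f(x)\geq\min_\Omega f+\frac12\dist(x,\Omega)$. Hence $f$ is proper and bounded below. Integrating $X(1/R)\to2/m$ outwards from a fixed level set gives $fR\to m/2$, and the curvature bounds follow.

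Let $p_i\to\infty$. We may now take $r_i=f(p_i)$ in Definition \ref{def:cyl}. Put $u_i=r_i^{-1/2}(f-r_i)$. In the metric $g/r_i$ we have $u_i(p_i)=0$ and $|du_i|(p_i)\to1$, while $\nabla^2u_i=r_i^{-1/2}\Ric\to0$ locally smoothly. So $u_i$ subconverges smoothly to a function on $\cS\times\R$ with parallel unit gradient, which must be $\pm z$ plus a constant. The component of $\{u_i=0\}$ through $p_i$ is therefore a graph converging smoothly to a cross-section.

\emph{Expanding case.} Definition \ref{def:cone} gives $|\nabla^k\Rm|=O(r^{-2-k})$ and $|\nabla_{\del_r}\del_r|=O(r^{-1-\epsilon})$. By \eqref{eq:soliton}, $|\nabla f|=O(r)$, and then $\del_r^2f\to\frac12$. Thus $f/r^2\to\frac14$, and $w=f-R>0$ near infinity. After the dilation $r\mapsto\sqrt\rho\,r$, the metrics $g/\rho$ converge locally smoothly to $g_c$, and $f/\rho\to r^2/4$ locally uniformly. The latter convergence is also smooth, because \eqref{eq:soliton} bounds all derivatives of the Hessian. So $\{f=\rho\}$ becomes a graph converging smoothly to $\{r=2\}$.
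\end{proof}

The proof also shows that, as $p\to\infty$, the unit balls about $p$ for the metric $g/f(p)$ have uniformly bounded geometry, and $f$ is comparable to $f(p)$ on them.

\subsection{The drift Poisson equation}

Put $P=\Delta_f+\lambda$. A tensor $T$ \emph{decays rapidly} if $|T|=O(f^{-a})$ at infinity for every $a$. At singular points of $M$, elliptic regularity and the maximum principle are applied in orbifold charts.

\begin{lemma}\label{lem:solve}
If $Q$ is a smooth, rapidly decaying function or vector field on $M$, then $PV=Q$ has a smooth solution such that $V$ and $\nabla V$ decay rapidly.
\end{lemma}

\begin{proof}
For $a\geq1$ and $F=f+A>0$,
\begin{equation}\label{eq:power}
\Delta_fF^{-a}=-aF^{-a-1}\big(\Delta_ff-(a+1)w/F\big).
\end{equation}
Recall that $R$ is bounded. Thus $F^{a+1}PF^{-a}$ is at most $-a+C/F$ in the steady case and at most $C-F/2$ in the expanding case, with $C$ independent of large $A$. Fix $A=A(a)$ so that $PF^{-a}\leq-\frac12F^{-a-1}$ on $M$, and then $C_a$ so that $|Q|<\frac12C_aF^{-a-1}$.

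For large $\rho$, let $V_\rho$ solve $PV_\rho=Q$ on $\{f\leq\rho\}$ with zero boundary values. It exists because $\int(|\nabla V|^2-\lambda|V|^2)e^f$ is coercive on $H^1_0$. Where $V_\rho\neq0$, Kato's inequality gives $P(|V_\rho|-C_aF^{-a})>0$. Since $\lambda\leq0$, the function $|V_\rho|-C_aF^{-a}$ has no positive maximum. Hence $|V_\rho|\leq C_aF^{-a}$ for all $\rho$ and all $a\geq1$. By interior estimates, a subsequence converges to a rapidly decaying solution $V$.

Finally, $|\nabla f|=O(f^{1/2})$, so $f(p)^{-1}P$ has uniformly controlled coefficients on the unit ball about $p$ for the metric $f(p)g$. The interior $C^1$ estimate on this ball gives $|\nabla V|(p)\leq Cf(p)^{1/2}\sup(|V|+|Q|)$.
\end{proof}

For steady solitons on manifolds, the next statement follows from Munteanu--Wang \cite{MW}.

\begin{corollary}\label{cor:connected}
The level set $\{f=\rho\}$ is connected for all large $\rho$.
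\end{corollary}

\begin{proof}
Only the steady case remains. If the claim fails, then $M$ has at least two ends, because $f$ is proper and has no critical points near infinity. Let $\chi$ be a smooth function equal to $1$ far out on one end and to $0$ far out on the others. Solve $\Delta_fv=-\Delta_f\chi$ by Lemma \ref{lem:solve}, and put $u=\chi+v$. Since $\Delta_fu=0$ and $\Ric=\nabla^2f$, Bochner's formula gives $\Delta_f|\nabla u|^2=2|\nabla^2u|^2\geq0$. As $|\nabla u|\to0$ at infinity, the maximum principle shows that $u$ is constant. But $u$ has different limits on different ends.
\end{proof}

\subsection{Orders of decay}

Fix a large $\rho_0$ and put $\Sigma=\{f=\rho_0\}$. The flow of $\del_\rho:=\nabla f/w$ identifies $\{f\geq\rho_0\}$ with $[\rho_0,\infty)\times\Sigma$, and
\[
f=\rho,\qquad g=w^{-1}d\rho^2+g_\rho,\qquad \gamma_\rho:=g_\rho/\rho .
\]
Let $|\cdot|_*$ be the norm of the metric $g/f$, and let $\nabla$ still be the connection of $g$. For a tensor $T$ on the end and $a\in\R$, write
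\[
T\in\cO_a\quad\text{if}\quad|\nabla^kT|_*=O(f^{-a})\text{ for all }k\geq0.
\]
Orders add under tensor products. They are preserved by $\nabla$ and by contracting an upper index with a lower one. Put $\theta=\frac12$ in the steady case and $\theta=1$ in the expanding case. Lemma \ref{lem:rough}, equations \eqref{eq:soliton}, \eqref{eq:steady}, \eqref{eq:expanding}, and the chain rule give
\begin{gather*}
g\in\cO_{-1},\qquad g^{-1}\in\cO_1,\qquad \Ric\in\cO_0,\qquad R\in\cO_1,\\
df\in\cO_{-\theta},\qquad f^b\in\cO_{-b},\qquad w^b\in\cO_{(1-2\theta)b},\qquad \del_\rho\in\cO_\theta .
\end{gather*}
So the orthogonal projection $\mathrm{Id}-\del_\rho\otimes df$ onto the level sets lies in $\cO_0$. Let $T^\top$ be the projection of $T$ in all slots. We identify $\rho$-dependent tensors on $\Sigma$ with tensors satisfying $T=T^\top$. For these, $|\cdot|_*$ is the norm of $\gamma_\rho$, the connection of $\gamma_\rho$ is $\nabla^\Sigma T=(\nabla T)^\top$, and $\del_\rho T$ is the Lie derivative along $\del_\rho$. Consequently
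\begin{equation}\label{eq:gain}
T\in\cO_a\quad\Longrightarrow\quad\nabla^\Sigma T\in\cO_a,\qquad\del_\rho T\in\cO_{a+\theta}.
\end{equation}

\begin{lemma}\label{lem:orders}
\begin{enumerate}[label=(\alph*)]
\item If $T\in\cO_{a_0}$ for some $a_0$ and $|T|_*=O(f^{-b})$, then $T\in\cO_a$ for every $a<b$.
\item If $\gamma_\rho$ converges smoothly to a metric, then every $\rho$-independent vector field on $\Sigma$ lies in $\cO_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $\|T\|_{C^k}\leq C\|T\|_{C^0}^{1-k/l}\|T\|_{C^l}^{k/l}$, with $l$ large, on balls of a fixed radius about $p$ for the metric $g/f(p)$.

(b) Define $s$ by $ds=\rho^{-\theta}d\rho$. Then $g/f=u\,ds^2+\gamma_\rho$ with $u=\rho^{2\theta-1}/w\to1$. By \eqref{eq:gain}, all $(\nabla^\Sigma)^k\del_s^ju$ and $(\nabla^\Sigma)^k\del_s^j\gamma_\rho$ are bounded. Use coordinates $(s,x)$, with $x$ from a fixed finite atlas of $\Sigma$. Since $\gamma_\rho$ converges smoothly, the coefficients of $g/f$ are uniformly positive definite and have bounded partial derivatives of all orders. The derivatives of $\log f$ of positive order are also bounded. So the Christoffel symbols of $g$ are bounded with all their derivatives, which proves (b).
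\end{proof}

\section{Symmetry to infinite order}\label{sec:formal}

In this section we prove Theorem \ref{thm:formal}. In each case we will show that $\gamma_\rho$ converges smoothly to a metric $\gamma_\infty$. By Lemma \ref{lem:rough} and Corollary \ref{cor:connected}, we may then identify $(\Sigma,\gamma_\infty)$ with $(\cS,c\bar g)$. If $U$ is a Killing field of $\gamma_\infty$, then $Uw=-UR$, and Lemma \ref{lem:orders}(b) gives
\begin{equation}\label{eq:h}
\Lie_Ug=w^{-2}(UR)\,d\rho^2+\Lie_Ug_\rho\ \in\ \cO_{-1}.
\end{equation}
It will remain to show that $\Lie_Ug\in\cO_a$ for all $a$.

\subsection{A monotone measure of roundness}

In this subsection only, all quantities refer to a metric $\gamma$ on the closed connected manifold $\Sigma^m$. Let $\bar R$ be the mean of $R$, and define
\begin{align*}
Y&=\Ric-\tfrac1mR\gamma, & \cF(\gamma)&=\vol(\gamma)^{\frac4m-1}\int_\Sigma|Y|^2 &&\text{if }m\geq3,\\
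Y&=R-\bar R, & \cF(\gamma)&=\int_\Sigma R\log(R/\bar R) &&\text{if }m=2.
\end{align*}
The second functional is Hamilton's entropy \cite{H88}, and the argument for its monotonicity below is essentially Chow's \cite{Chow}. Let $\cF'(q)$ be the first variation at $\gamma$ in the direction $q$.

\begin{lemma}\label{lem:F}
Let $\gamma$ be sufficiently $C^2$-close, up to a diffeomorphism, to a fixed metric of constant curvature $\kappa>0$. Then, with a uniform constant $C$,
\begin{enumerate}[label=(\alph*)]
\item $C^{-1}\|Y\|_{L^2}^2\leq\cF\leq C\|Y\|_{L^2}^2$ and $|\cF'(q)|\leq C\cF^{1/2}\|q\|_{C^2(\gamma)}$;
\item $\cF'(\gamma)=0$ and $\cF'(\Ric)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variations of $\Ric$, $R$, $\bar R$ and the volume form are bounded by $C\|q\|_{C^2}$. This gives (a) for $m\geq3$. For $m=2$, use in addition that $\cF=\bar R\int\eta(R/\bar R)$, where $\eta(x)=x\log x-x+1$ satisfies $\eta(1)=\eta'(1)=0$ and $\eta''(1)=1$.

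Scale invariance gives $\cF'(\gamma)=0$. Now vary $\gamma$ in the direction $-2\Ric$. If $m\geq3$, the evolution equations of $\Ric$ and $R$ give
\[
\del_t|Y|^2=\Delta|Y|^2-2|\nabla Y|^2+4\langle\Rm(Y),Y\rangle+\tfrac4mR|Y|^2,
\]
and therefore
\[
\cF'(-2\Ric)=\vol(\gamma)^{\frac4m-1}\int_\Sigma\Big(-2|\nabla Y|^2+4\langle\Rm(Y),Y\rangle+\big(\tfrac4m-1\big)(R-\bar R)|Y|^2\Big).
\]
In constant curvature $\kappa$, we have $R=\bar R$, and $\Rm$ acts on trace-free tensors as $-\kappa$. So the integrand is nonpositive for nearby metrics.

If $m=2$, then $\del_tR=\Delta R+R^2$ and $\del_t\bar R=\bar R^2$ give $\cF'(-2\Ric)=\int Y^2-\int|\nabla R|^2/R$. Solve $\Delta\varphi=Y$. By Bochner's formula, $\int R|\nabla\varphi|^2=2\int\big((\Delta\varphi)^2-|\nabla^2\varphi|^2\big)\leq\int Y^2$. Hence
\[
\int Y^2=-\int\langle\nabla R,\nabla\varphi\rangle\leq\Big(\int\frac{|\nabla R|^2}R\Big)^{1/2}\Big(\int Y^2\Big)^{1/2},
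\]
and again $\cF'(-2\Ric)\leq0$.
\end{proof}

\subsection{Asymptotically cylindrical steady GRSs}

Consider the endomorphisms
\[
B=\tfrac12g_\rho^{-1}\del_\rho g_\rho=w^{-1}(g^{-1}\Ric)^\top\in\cO_1,\qquad K=g_\rho^{-1}\Ric(g_\rho)
\]
of $T\Sigma$, and let $d_\Sigma$ be the differential along $\Sigma$.

\begin{lemma}\label{lem:level}
We have
\begin{gather}
1-w=w\tr B+\tfrac12\del_\rho w,\label{eq:w}\\
B=K+E,\qquad E:=-w^{1/2}g_\rho^{-1}\nabla^\Sigma d_\Sigma(w^{-1/2})-w\,\del_\rho B.\label{eq:B}
\end{gather}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:w} equal $\Delta f$; the right side splits it into its tangential and normal parts. The level sets move along their unit normal $\nu$ with speed $N=w^{-1/2}$, and their shape operator is $A=w^{1/2}B$. Let $J$ be the endomorphism associated with $\Rm(\cdot,\nu,\cdot,\nu)$. The Riccati and Gauss equations are
\[
\del_\rho A=-g_\rho^{-1}\nabla^\Sigma d_\Sigma N-N(A^2+J),\qquad (g^{-1}\Ric)^\top=K+J+A^2-(\tr A)A.
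\]
Eliminating $A^2+J$ gives $wB=K+E-(w\tr B+\frac12\del_\rho w)B$. Now use \eqref{eq:w}.
\end{proof}

For an endomorphism field $T$ of $T\Sigma$, put
\[
DT=\big(T-\tfrac1m(\tr T)\mathrm{Id},\ d_\Sigma\tr T\big).
\]
The operator $D$ preserves each $\cO_a$. It does not involve the metric, so it commutes with $\del_\rho$. Let $\bar T(\rho)$ be the mean of $\frac1m\tr T$ over $(\Sigma,\gamma_\rho)$. These manifolds are connected and have bounded diameter, so
\begin{equation}\label{eq:mean}
DT\in\cO_a\quad\Longrightarrow\quad\|T-\bar T\,\mathrm{Id}\|_{C^k(\gamma_\rho)}=O(\rho^{-a})\text{ for all }k.
\end{equation}

\begin{proposition}\label{prop:iterate}
Both $DB$ and $d_\Sigma w$ lie in $\cO_a$ for every $a$.
\end{proposition}

\begin{proof}
The claim holds for $a=1$, since $B$ and $1-w=R$ lie in $\cO_1$. We assume it for some $a\geq1$ and prove it for $a+\frac14$.

The first term of $E$ lies in $\cO_{a+1}$, because $g_\rho^{-1}\in\cO_1$. For the second, \eqref{eq:gain} gives
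\[
D(w\,\del_\rho B)=w\,\del_\rho DB+\big(0,\ (\tr\del_\rho B)\,d_\Sigma w\big)\in\cO_{a+1/2}.
\]
Thus $DE\in\cO_{a+1/2}$. Also $E\in\cO_1$, and hence $K\in\cO_1$. By \eqref{eq:B} and \eqref{eq:mean},
\[
\del_\rho\gamma_\rho=\frac2\rho\Ric(\gamma_\rho)+\Big(2\bar E-\frac1\rho\Big)\gamma_\rho+q,\qquad\|q\|_{C^2(\gamma_\rho)}=O(\rho^{-a-1/2}).
\]
By Lemma \ref{lem:rough}, Lemma \ref{lem:F} applies to $\gamma_\rho$ for large $\rho$, and $\cF(\gamma_\rho)\to0$. We obtain
\[
\frac d{d\rho}\cF(\gamma_\rho)\geq-C\rho^{-a-1/2}\cF(\gamma_\rho)^{1/2}.
\]
So $\frac d{d\rho}(\cF+\delta)^{1/2}\geq-C\rho^{-a-1/2}$ for every $\delta>0$. Integrating over $[\rho,\infty)$ and letting $\delta\to0$ gives
\[
\|Y(\gamma_\rho)\|_{L^2}=O(\rho^{1/2-a}).
\]
The metrics $\gamma_\rho$ have uniformly bounded geometry, so interpolation yields $\|Y\|_{C^1}=O(\rho^{-b})$ for every $b<a-\frac12$.

Now $\rho K$ is the Ricci endomorphism of $\gamma_\rho$. Thus $D(\rho K)=(0,d_\Sigma Y)$ if $m=2$, and $D(\rho K)=(\gamma_\rho^{-1}Y,\frac{2m}{m-2}\dv_{\gamma_\rho}Y)$ if $m\geq3$, by the contracted Bianchi identity. It follows that $|DK|_*=O(\rho^{-b})$ for every $b<a+\frac12$. Lemma \ref{lem:orders}(a) gives $DK\in\cO_{a+1/4}$, so $DB=DK+DE\in\cO_{a+1/4}$. Finally, differentiating \eqref{eq:w},
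\[
-d_\Sigma w=w\,d_\Sigma\tr B+(\tr B)\,d_\Sigma w+\tfrac12\del_\rho d_\Sigma w\in\cO_{a+1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal} in the steady case]
Put $\phi(\rho)=(\vol(g_\rho)/\vol(\cS,c\bar g))^{2/m}$ and $\hat\gamma_\rho=g_\rho/\phi$. Then $\phi/\rho\to1$ by Lemma \ref{lem:rough}, and $\phi'=2\bar B\phi$. Hence
\[
\hat\gamma_\rho^{-1}\del_\rho\hat\gamma_\rho=2(B-\bar B\,\mathrm{Id}).
\]
By Proposition \ref{prop:iterate} and \eqref{eq:mean}, every $C^k(\hat\gamma_\rho)$ norm of the right side decays rapidly. By \ref{F1}, $\hat\gamma_\rho$ converges smoothly to a metric $\gamma_\infty$, and therefore so does $\gamma_\rho$. Integrating from infinity shows that $\|\hat\gamma_\rho-\gamma_\infty\|_{C^1(\gamma_\infty)}$ decays rapidly.

If $U$ is a Killing field of $\gamma_\infty$, then $\Lie_Ug_\rho=\phi\,\Lie_U(\hat\gamma_\rho-\gamma_\infty)$ and $UR=-d_\Sigma w(U)$ both decay rapidly. By \eqref{eq:h} and Lemma \ref{lem:orders}(a), $\Lie_Ug\in\cO_a$ for all $a$.
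\end{proof}

\subsection{Asymptotically conical expanding GRSs}

\begin{proof}[Proof of Theorem \ref{thm:formal} in the expanding case]
Equation \eqref{eq:soliton} gives $w\,\del_\rho g_\rho=g_\rho+2\Ric^\top$. Since $\rho-w=R$,
\begin{equation}\label{eq:gamma}
\del_\rho\gamma_\rho=(\rho w)^{-1}\big(R\gamma_\rho+2\Ric^\top\big)\in\cO_2.
\end{equation}
By \ref{F1}, $\gamma_\rho$ converges smoothly to a metric $\gamma_\infty$. Let $U$ be a Killing field of $\gamma_\infty$, and put $h=\Lie_Ug$. Suppose that $h\in\cO_{a-1}$ for some $a\geq0$; by \eqref{eq:h}, this holds for $a=0$.

The tensors $\Lie_U\Ric$ and $UR$ are the first variations of $\Ric$ and $R$ in the direction $h$. Schematically, they are $g^{-1}*\nabla^2h$ and $g^{-1}*g^{-1}*(\nabla^2h+h*\Ric)$. Hence
\[
\Lie_U\Ric\in\cO_a,\qquad UR=-Uw\in\cO_{a+1},\qquad\Lie_U\gamma_\rho=\rho^{-1}h^\top\in\cO_a.
\]
The flow of $U$ preserves $\rho$ and $\del_\rho$, so $\Lie_U$ commutes with $\del_\rho$ and with $\top$. Applying it to \eqref{eq:gamma} gives $\del_\rho\Lie_U\gamma_\rho\in\cO_{a+2}$. Since $\Lie_U\gamma_\rho\to0$, integration from infinity yields $|\Lie_U\gamma_\rho|_*=O(\rho^{-a-1})$. Then $|h|_*=O(\rho^{-a})$ by \eqref{eq:h}, and $h\in\cO_{a-1/2}$ by Lemma \ref{lem:orders}(a). By induction, $h\in\cO_a$ for all $a$.
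\end{proof}

\section{From asymptotic to global symmetry}\label{sec:global}

\subsection{Solutions of the stability equation}

We first recall the computation behind Brendle's method \cite{B13,Chodosh}.

\begin{lemma}\label{lem:identity}
For every vector field $W$, the tensor $h=\Lie_Wg$ satisfies
\begin{equation}\label{eq:PW}
PW=\dv h-\tfrac12\nabla\tr h+h(\nabla f)-\nabla(Wf),\qquad Lh=\Lie_{PW}g.
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=\dv h-\frac12\nabla\tr h=\Delta W+\Ric(W)$. We also have
\[
h(\nabla f)-\nabla(Wf)=\nabla_{\nabla f}W-\nabla^2f(W)=[\nabla f,W].
\]
Adding these and using \eqref{eq:soliton} gives $PW=Z+[\nabla f,W]$, the first identity. Now apply $\Lie_W$ to $2\Ric=\Lie_{\nabla f}g+2\lambda g$. With $\Delta_L$ the Lichnerowicz Laplacian, the first variation formula for $\Ric$ gives
\[
-\Delta_Lh+\Lie_Zg=\Lie_{\nabla f}h-\Lie_{[\nabla f,W]}g+2\lambda h.
\]
This is the second identity, since $L=\Delta_L+\Lie_{\nabla f}+2\lambda$ by \eqref{eq:soliton}.
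\end{proof}

The next lemma plays the role of the barrier estimates in \cite[\S3]{Law}.

\begin{lemma}\label{lem:L2}
If $Lh=0$ and $h$ decays rapidly, then $h\in L^2(e^f)$.
\end{lemma}

\begin{proof}
By Kato's inequality and Lemma \ref{lem:rough}, there is $C_0>0$ such that $(\Delta_f+C_0/f)|h|\geq0$ near infinity wherever $h\neq0$. Fix $a>2C_0$. Near infinity $\Delta_ff\geq\max\{w,1\}$ and $w/f=o(\Delta_ff)$. So there, using \eqref{eq:power},
\[
\Delta_ff^{-a}\leq-\tfrac a2f^{-a-1},\qquad\Delta_fe^{-3f/4}=-\tfrac34\big(\Delta_ff-\tfrac34w\big)e^{-3f/4}\leq-\tfrac3{16}e^{-3f/4}.
\]
Hence there is $\rho_1$ such that, for all $\delta>0$, the function $\psi=e^{-3f/4}+\delta f^{-a}$ satisfies $(\Delta_f+C_0/f)\psi<0$ on $\{f\geq\rho_1\}$.

The ratio $|h|/\psi$ tends to $0$ at infinity. It has no positive interior maximum $\mu$, since at such a point $|h|-\mu\psi$ would have a local maximum equal to $0$ and a positive drift Laplacian. So $|h|/\psi\leq e^{3\rho_1/4}\max_{\{f=\rho_1\}}|h|$. Letting $\delta\to0$ gives $|h|^2e^f\leq Ce^{-f/2}$. This is integrable, because $\vol(g_\rho)=O(\rho^{m/2})$ and $w^{-1}$ is bounded on the end.
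\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Identify the end with $[\rho_0,\infty)\times\cS$ by Theorem \ref{thm:formal}. Take a basis of the Killing fields of $(\cS,\bar g)$, extend it independently of $\rho$, and multiply by a cutoff function of $f$ equal to $1$ near infinity. This gives vector fields $U_1,\dots,U_{\bar d}$ on $M$ with $U_if=0$. By Theorem \ref{thm:formal} and \eqref{eq:PW}, both $\Lie_{U_i}g$ and $PU_i$ decay rapidly. Solve $PV_i=-PU_i$ by Lemma \ref{lem:solve}, and put $W_i=U_i+V_i$.

The $W_i$ are linearly independent, because the $V_i$ are bounded and every nontrivial combination of the $U_i$ is unbounded. By Lemmas \ref{lem:identity} and \ref{lem:L2}, the linear map $W\mapsto\Lie_Wg$ sends their span into $\ker_{L^2(e^f)}(L)$. Its kernel $\mathcal V$ consists of Killing fields, and $\dim\mathcal V\geq\bar d-d$. For $W\in\mathcal V$, \eqref{eq:PW} gives $\nabla(Wf)=0$. Since $df=0$ at a minimum of $f$, we get $Wf=0$. In particular $W$ is complete, as $f$ is proper.

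Let $G$ be the identity component of the group of isometries of $M$ that preserve $f$. It is closed in $\I(M,g)$ and preserves the compact set $\Sigma$. By \ref{F2}, it is a compact Lie group acting smoothly and effectively. It contains the flows of all $W\in\mathcal V$, so $\dim G\geq\bar d-d$.

Each element of $G$ preserves $\rho$ and $\del_\rho=\nabla f/w$. It therefore acts on the end as $(\rho,x)\mapsto(\rho,\varphi(x))$, where $\varphi$ preserves every $\gamma_\rho$, and hence $\bar g$. This defines a continuous homomorphism $G\to\I^0(\cS,\bar g)$. It is injective, because an isometry of a connected orbifold that fixes an open set pointwise is the identity. Thus $G$ is a closed connected subgroup of $\I^0(\cS,\bar g)$, and $x\mapsto(\rho,x)$ is an equivariant diffeomorphism from $\cS$ to $\{f=\rho\}$ for all $\rho\geq\rho_0$. This proves (a).

In (b), we have $\dim G\geq\bar d-d_*$, so $G$ is transitive on $\cS$. The open set $\{f>\rho_0\}$ is then a union of hypersurface orbits, and the action has cohomogeneity one. \qed

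\end{document}
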